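# Removable sets for convex functions: the critical exponent 2/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed set $E\subset\mathbb R^d$ is *removable* if every continuous function that is locally convex off $E$ is convex. We prove that a closed set covered by countably many $C^{2/3}$ graphs is removable if and only if it contains no graph of a difference of convex functions. The exponent $2/3$ is sharp, and the graph of fractional Brownian motion is removable exactly when $H\ge 2/3$. We also show that every continuous function is a limit of functions that are locally convex off totally disconnected compact sets of finite $\mathcal H^{d-1}$ measure. Finally, the family of removable compact sets is not Borel.

## 1. Introduction

Let $d\ge2$. A function on an open set is *locally convex* if it is convex in a neighbourhood of each point. A closed set $E\subset \mathbb R^d$ is *removable* ($c$-removable in [PR]) if every continuous $f:\mathbb R^d\to\mathbb R$ that is locally convex on $\mathbb R^d\setminus E$ is convex.

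### Previous results

In 1938 Pasqualini [Pa] asserted that $E$ is removable whenever it contains no continuum of topological dimension $d-1$. The assertion was repeated in the survey [BZ]. Pokorný [Po] disproved it by constructing a nonzero, compactly supported Lipschitz function on $\mathbb R^2$ that is locally convex off a totally disconnected compact set. He also raised the question whether removability depends on the class of functions, for instance Lipschitz versus continuous.

Tabor and Tabor [TT] proved that a closed set is removable if it is *intervally thin*, meaning that every segment is a limit of segments avoiding it. This covers closed sets with $\mathcal H^{d-1}(E)=0$. Pokorný and Rmoutil [PR] proved removability for compact sets of $\sigma$-finite $\mathcal H^{d-1}$ measure that are intervally thin in $d$ independent directions. They also showed that planar product sets of positive area are not removable. They posed four problems [PR, §6]:

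1. Is there an interesting characterization of removable sets?
2. Is there a nonremovable, closed, totally disconnected null set in $\mathbb R^2$?
3. Is the Cantor dust removable?
4. Is there a nontrivial removable continuum in $\mathbb R^2$?

A positive answer to Problem 3 follows from a theorem of Dinew and Dinew [DD]: a subharmonic function that is plurisubharmonic off a closed null set is plurisubharmonic. Indeed, a continuous $f$ that is locally convex off the Cantor dust is separately convex, so their theorem applies to $f(\operatorname{Re}z)$. To my knowledge the other three problems, and Pokorný's question, have remained open.

### New results

A *graph* is a set which, in some orthonormal coordinates, has the form $\{(x,h(x)):x\in B\}$ with $B\subset\mathbb R^{d-1}$ an open ball. It is a *$C^\alpha$ graph* if $h$ is $\alpha$-Hölder. It is a *DC graph* if $h$ is DC, that is, a difference of two convex functions on $B$.

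**Theorem A.**

(i) *Let $E\subset\mathbb R^d$ be closed and covered by countably many $C^{2/3}$ graphs, each in its own coordinates. Then $E$ is removable if and only if it contains no DC graph.*

(ii) *The graph of a locally $C^{2/3}$ function $h:\mathbb R^{d-1}\to\mathbb R$ is removable if and only if $h$ is DC on no ball.*

So Pasqualini's assertion is true in this class, but the actual obstruction is not topological. For example, the graph of a primitive of a continuous nowhere differentiable function is a removable $C^1$ curve. Its compact subarcs solve Problem 4.

The exponent is sharp, and the transition occurs in two classical families. For $\alpha>0$ and $b>1$ put $W_{\alpha,b}(x)=\sum_{j\ge0}b^{-\alpha j}\cos(2\pi b^jx)$.

**Theorem B.**

(i) *For each $\alpha>0$ and all $b\ge b_0(\alpha)$, the graph of $W_{\alpha,b}$ is removable if and only if $2/3\le\alpha\le2$. For $\alpha\ge 2/3$ this holds for every $b>1$.*

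(ii) *The graph of fractional Brownian motion with Hurst index $H\in(0,1)$ is almost surely removable if $H\ge2/3$, and almost surely nonremovable if $H<2/3$.*

*In the cases $\alpha<2/3$ and $H<2/3$, the graph contains a totally disconnected nonremovable compact set.*

Taking the product of such a set with $[0,1]^{d-2}$ and using Lemma 1(a) below, we see that Theorem A(i) fails for every exponent below $2/3$, in every dimension.

**Theorem C.** *Let $\mathcal C$ be the class of locally Lipschitz functions on $\mathbb R^d$ that are locally convex off some totally disconnected compact set of finite $\mathcal H^{d-1}$ measure. Then $\mathcal C$ is dense in $C(\mathbb R^d)$ for locally uniform convergence, and it contains a nonzero function with compact support.*

This solves Problem 2 and extends the theorem of [Po] to all dimensions. The size of the exceptional set is optimal, since closed $\mathcal H^{d-1}$-null sets are removable.

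**Theorem D.** *In the space of nonempty compact subsets of $\mathbb R^d$ with the Hausdorff metric, the removable sets form a complete coanalytic, hence non-Borel, family. Moreover, some compact set is removable for Lipschitz functions but not for continuous functions.*

Theorem A answers Problem 1 in a large class of sets. We do not characterize all removable sets, and Theorem D shows that no Borel condition can do so.

The contact sets in §4 come from the Alexandrov–Bakelman–Pucci method, which was applied to removable singularities in [CLN] and [DD]. The idea of repeatedly cutting a concave crease comes from [Po]. Theorem D is modelled on Bishop's result for conformal removability [Bi]. The exponent $2/3$ also governs Sobolev and conformal removability of Hölder graphs [JS, Te, Li]; those results are not used here.

## 2. Localization

For $f$ continuous on an open set, let $N(f)$ be the relatively closed set of points near which $f$ is not convex. On a convex domain, $f$ is convex if and only if $N(f)=\emptyset$.

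**Lemma 1.** *Let $E$ be closed.*

(a) *If $\emptyset\ne N(f)\subset E$ for some continuous $f$ on some open set, then $E$ is not removable.*

(b) *If $E$ is covered by countably many removable closed sets, then $E$ is removable.*

(c) *If $E$ contains a DC graph, then $E$ is not removable.*

*Proof.* (a) Take $z_0\in N(f)$ and a closed ball about $z_0$ in the domain of $f$. For large $K$, the function $q(z)=f(z_0)-1+K|z-z_0|$ exceeds $f$ on the boundary of the ball. Let $F=\max(f,q)$ in the ball and $F=q$ outside. Then $F$ is continuous on $\mathbb R^d$ and $z_0\in N(F)\subset N(f)$.

(b) Suppose $\emptyset\ne N(f)\subset E$. By Baire's theorem, some nonempty relatively open part of $N(f)$ lies in one of the covering sets. This contradicts (a).

(c) Let $h=g_1-g_2$ with $g_1,g_2$ convex on $B$. The function
$$g_1(x)+g_2(x)-|y-h(x)|$$
equals $2g_1(x)-y$ above the graph and $2g_2(x)+y$ below it. It is not convex in $y$, so (a) applies. ∎

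In §§3–4 we work in the following setting.

> **(S)** $B\subset\mathbb R^{d-1}$ is an open ball, $J$ is an open interval, and $h:B\to J$ is continuous with graph $\Gamma$. The function $f$ is continuous on $B\times J$ and locally convex off $\Gamma$.

## 3. A concave kink forces a DC graph

**Proposition 2.** *Assume (S), and suppose that $f(x_0,\cdot)$ is not convex. Then there is a ball $B'$ about $x_0$ on which $h$ is DC, and the part of $\Gamma$ over $B'$ lies in $N(f)$.*

*Proof.* Write $F(x)=f(x,h(x))$. Each $f(x,\cdot)$ is convex on either side of $h(x)$. So the right derivative of $f(x_0,\cdot)$ at $h(x_0)$ is smaller than its left derivative, where infinite values are allowed. Hence for small $t_0>0$,
$$f(x_0,h(x_0)+t_0)+f(x_0,h(x_0)-t_0)<2F(x_0).$$
Fix such a $t_0$ with $h(x_0)\pm3t_0\in J$. After subtracting a multiple of $y$ from $f$, we may assume that both $f(x_0,h(x_0)\pm t_0)<F(x_0)$.

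By continuity there are $c>0$ and a ball $B'$ about $x_0$ such that $\operatorname{osc}_{B'}h<t_0$ and $f(x,h(x)\pm t_0)\le F(x)-ct_0$ on $B'$. Convexity on either side of $\Gamma$ gives
$$f(x,h(x)+t)\le F(x)-c|t|\qquad(x\in B',\ |t|\le t_0).\tag{1}$$
In particular, the part of $\Gamma$ over $B'$ lies in $N(f)$.

We claim that $F+ch$ and $F-ch$ are convex on $B'$, which shows that $h$ is DC. Take $a\ne b$ in $B'$, and let $\lambda$ be the affine function on $[a,b]$ that agrees with $h$ at the endpoints. Choose $x=(1-\theta)a+\theta b$, with $0<\theta<1$, at which $|h-\lambda|$ is maximal. Put $t=h(x)-\lambda(x)$, so that $|t|\le t_0$.

The graph of $\lambda+t$ over $[a,b]$ lies weakly on one side of $\Gamma$. It is therefore a limit of segments avoiding $\Gamma$, and $f$ is convex on it. By (1),
$$F(x)\le(1-\theta)f(a,h(a)+t)+\theta f(b,h(b)+t)\le(1-\theta)F(a)+\theta F(b)-c|t|.$$
Since $h(x)=(1-\theta)h(a)+\theta h(b)+t$, both functions $G=F\pm ch$ satisfy
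$$G(x)\le(1-\theta)G(a)+\theta G(b).$$

Thus every segment has an interior point at which $G$ does not exceed its chord. A continuous function with this property is convex. Otherwise it would exceed some chord, and a maximal open interval on which it does so would violate the property. ∎

## 4. Vertically convex functions

For a function $h$ of one variable put $\omega(x,\delta)=\operatorname{osc}_{[x-2\delta,x+2\delta]}h$.

**Lemma 3.** *Assume (S) with $d=2$. Suppose that every $f(x,\cdot)$ is convex but $f$ is not. After subtracting a suitable affine function from $h$, there are a convex function $V$ on a disc $D$ and constants $C,\delta_0>0$ with the following properties.*

(a) *At each point $\zeta=(\xi,\eta)$ of differentiability, $\nabla V(\zeta)=(X(\zeta),h(X(\zeta)))$, where $X(\zeta)$ lies in a fixed compact subset of $B$.*

(b) *If $0<\delta\le\delta_0$ and $X(\zeta),X(\zeta')\in[x_0-\delta,x_0+\delta]$, then*
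$$|\xi-\xi'|\le C\,\omega(x_0,\delta)^2/\delta,\qquad|\eta-\eta'|\le C\,\omega(x_0,\delta).\tag{2}$$

*Proof.* The function $f$ fails to be convex on some nonvertical segment. Apply an affine shear $(x,y)\mapsto(x,y-\lambda(x))$, which subtracts $\lambda$ from $h$, and subtract an affine function from $f$. We may then assume
$$f(a,0)=f(b,0)=0<\tau:=\max_{[a,b]}f(\cdot,0).$$

Take a rectangle $R=[a,b]\times[-s,s]$ in the domain and put
$$u=Ky^2-\varepsilon x^2-f.$$
Then $\min_Ru\le-\tau$. Choose $\varepsilon>0$ so small that $u>-\tau$ at $(a,0)$ and $(b,0)$. Then choose $K>0$ so large that $u>-\tau$ on all of $\partial R$. Define
$$V(\zeta)=\max_{z\in R}\,(\zeta\cdot z-u(z)),\qquad u_\zeta(z)=u(z)-\zeta\cdot z+V(\zeta)\ge0\quad(z\in R).$$

For $\zeta$ in a small disc $D$ about $0$, all zeros of $u_\zeta$ are at distance at least some $\rho>0$ from $\partial R$. They lie on $\Gamma$, because off $\Gamma$ the function $u_\zeta$ is locally strictly concave in $x$. Each zero is a subgradient of $V$ at $\zeta$. This proves (a).

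Let $(x,y)$ be a zero of $u_\zeta$. Vertical convexity of $f$ gives $u_\zeta(x,y+t)+u_\zeta(x,y-t)\le2Kt^2$. Hence
$$u_\zeta(x,y+t)\le2Kt^2\qquad(|t|\le\rho).\tag{3}$$

Now let $(x,y)=\nabla V(\zeta)$ and $(x',y')=\nabla V(\zeta')$ be as in (b). If $\delta_0$ is small, then $3\delta\le\rho$ and $\omega(x_0,\delta)<\rho/2$. Take any $\ell$ with $\omega(x_0,\delta)<\ell<\rho/2$. The two segments
$$[x_0-2\delta,x_0+2\delta]\times\{y\pm\ell\}$$
lie in $R\setminus\Gamma$, so $u_\zeta$ and $u_{\zeta'}$ are nonnegative and concave on them. By (3), $u_\zeta(x,y\pm\ell)$ and $u_{\zeta'}(x',y\pm\ell)$ are at most $8K\ell^2$.

A nonnegative concave function on an interval is at most four times its value at any point of the middle half. Hence both functions lie between $0$ and $32K\ell^2$ on both segments. Their difference is affine with gradient $\zeta'-\zeta$. It follows that $|\xi-\xi'|\le16K\ell^2/\delta$ and $|\eta-\eta'|\le32K\ell$. Let $\ell\downarrow\omega(x_0,\delta)$. ∎

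If $h\in C^\alpha$, then (2) covers almost all of $D$ by $O(1/\delta)$ rectangles of area $O(\delta^{3\alpha-1})$. This is already impossible for $\alpha>2/3$. The endpoint requires a blow-up.

**Lemma 4.** *There is no convex function $V$ on a disc $D\subset\mathbb R^2$ whose gradient $(X,Y)$ satisfies, for some $C$ and all pairs of points $\zeta,\zeta'$ of differentiability,*
$$|\xi-\xi'|\le C|X-X'|^{1/3},\qquad|\eta-\eta'|+|Y-Y'|\le C|X-X'|^{2/3}.\tag{4}$$

*Proof.* Suppose that $V$ exists. Let $\nu$ be the image under $X$ of Lebesgue measure $\mathcal L^2$ on $D$. Like any finite measure on $\mathbb R$, it satisfies
$$\liminf_{\delta\to0}\nu([x-\delta,x+\delta])/\delta>0\tag{5}$$
for $\nu$-almost every $x$.

The distributional derivative $V_{\eta\eta}$ is a Radon measure. The rectangles
$$Q_\delta(\zeta)=\zeta+[-\delta^{1/3},\delta^{1/3}]\times[-\delta^{2/3},\delta^{2/3}]$$
have area $4\delta$. They are the balls of the metric $\max(|\xi-\xi'|,|\eta-\eta'|^{1/2})$, for which $\mathcal L^2$ is doubling. By the Lebesgue differentiation theorem for doubling measures, for almost every $\zeta$ there is a number $c$ with
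$$|V_{\eta\eta}-c\,\mathcal L^2|(Q_\delta(\zeta))=o(\delta).\tag{6}$$

Fix a point of differentiability $\zeta_0$, with gradient $(X_0,Y_0)$, such that (5) holds at $X_0$ and (6) holds at $\zeta_0$. Put
$$V_\delta(s,t)=\delta^{-4/3}\Big[V\big(\zeta_0+(\delta^{1/3}s,\delta^{2/3}t)\big)-V(\zeta_0)-\delta^{1/3}sX_0-\delta^{2/3}tY_0\Big].$$
This function is convex and nonnegative, and $V_\delta(0)=0$. Its gradient is $\big((X-X_0)/\delta,(Y-Y_0)/\delta^{2/3}\big)$, so it satisfies (4) with the same $C$. By (6), $\partial_t^2V_\delta\to c$ in distributions.

Let $S_\delta$ be the set of points of differentiability where $|\partial_sV_\delta|\le1$. Its area is $\nu([X_0-\delta,X_0+\delta])/\delta$, which is bounded below by (5). Applying (4) with $\zeta'=0$ shows that $S_\delta\subset[-C,C]^2$ and that $|\partial_tV_\delta|\le C$ on $S_\delta$. Thus
$$V_\delta(\zeta)\le\zeta\cdot\nabla V_\delta(\zeta)\le C+C^2\quad\text{on }S_\delta,$$
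and so $V_\delta\le C+C^2$ on the convex hull of $S_\delta$.

These convex hulls lie in a fixed square and have areas bounded below, so they contain discs of a fixed radius. Along a sequence $\delta\to0$, they therefore contain a common disc, on which $V_\delta$ converges locally uniformly to a convex function $U$. The gradients converge almost everywhere. So $U$ satisfies (4) on a set $\Sigma$ of full measure in that disc. In particular, $\partial_sU$ is injective on $\Sigma$.

Since $\partial_t^2U=c$, on a small rectangle we have
$$U(s,t)=ct^2/2+t\beta(s)+g(s)$$
with $\beta,g$ Lipschitz. For almost every $s$, the derivatives $\beta'(s),g'(s)$ exist and $(s,t)\in\Sigma$ for almost every $t$. On such a fibre $\partial_sU=t\beta'(s)+g'(s)$, and injectivity forces $\beta'(s)\ne0$.

Therefore $\partial_sU$ maps these fibres of $\Sigma$ onto uncountably many disjoint measurable subsets of $\mathbb R$ of positive measure. This is impossible. ∎

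**Proposition 5.** *Assume (S) with $h\in C^{2/3}$. If every $f(x,\cdot)$ is convex, then $f$ is convex.*

*Proof.* Every segment lies in a vertical two-dimensional plane, so we may assume $d=2$. Suppose $f$ is not convex, and take $V$ from Lemma 3. We have $\omega(x_0,\delta)\le C\delta^{2/3}$ and $Y=h(X)$. If $|X-X'|<\delta_0$, then (2) with $x_0=X$ and $\delta\downarrow|X-X'|$ gives (4). For the remaining pairs, (4) holds with a larger constant because $D$ is bounded. This contradicts Lemma 4. ∎

**Proof of Theorem A.** Necessity in both parts is Lemma 1(c). Sufficiency in (ii) follows from Propositions 2 and 5, applied with $J=\mathbb R$ and arbitrary $B$.

For sufficiency in (i), suppose $\emptyset\ne N(f)\subset E$. Graphs are $\sigma$-compact. By Baire's theorem, some $z\in N(f)$ has a neighbourhood in which $N(f)$ lies in one of the covering graphs. In the coordinates of that graph, (S) holds on a small cylinder $B\times J$ about $z$. By Proposition 5, some $f(x_0,\cdot)$ is not convex on $J$. By Proposition 2, $N(f)$ contains a DC graph, and hence so does $E$. ∎

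## 5. Proof of Theorem D

Let $\mathcal K$ be the space of nonempty compact subsets of $\mathbb R^d$. The set
$$\mathcal P=\{(E,f)\in\mathcal K\times C(\mathbb R^d):N(f)\subset E\}$$
is closed. Indeed, a closed ball that misses $E$ misses all nearby compact sets, and convexity on a ball passes to limits. The nonconvex functions form an open subset of $C(\mathbb R^d)$. So the nonremovable sets are the projection of a Borel set, and form an analytic family.

Fix $h\in C^1(\mathbb R^{d-1})$ that is DC on no ball. For instance, take $h(x)=\int_0^{x_1}g$ with $g$ continuous and nowhere differentiable. For nonempty compact $T\subset[0,1]$ put
$$E_T=\{(x,h(x)+t):x\in[0,1]^{d-1},\ t\in T\}.$$
The map $T\mapsto E_T$ is continuous.

If $T$ is countable, then $E_T$ is removable by Theorem A(ii) and Lemma 1(b). If $T$ is uncountable, let $\varphi$ be the distribution function of a nonatomic probability measure on $T$. On $(0,1)^{d-1}\times\mathbb R$, the function $\varphi(y-h(x))$ is continuous, locally constant off $E_T$, and not convex. So $E_T$ is not removable, by Lemma 1(a).

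By Hurewicz's theorem, the countable compact subsets of $[0,1]$ form a complete coanalytic family [Ke, Theorem 27.5]. This proves the first assertion.

The nonconvex Lipschitz functions form a $\sigma$-compact subset of $C(\mathbb R^d)$, by Arzelà–Ascoli. The space $\mathcal K$ is also $\sigma$-compact. Projecting the corresponding part of $\mathcal P$, we see that the compact sets that are nonremovable for Lipschitz functions form a $\sigma$-compact family. Being Borel, it is a proper subfamily of the nonremovable sets. ∎

## 6. Exceptional sets of finite measure

From now on the coordinates are $(x,y)\in\mathbb R\times\mathbb R^n$ with $n=d-1$. A partial Legendre transform reduces our constructions to convexity in one variable.

Say that $m(x,p)$ is *$x$-convex off $Z$* if every point outside $Z$ has a product neighbourhood $I\times P$ such that $m(\cdot,p)$ is convex on the interval $I$ for each $p\in P$.

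**Lemma 6.** *Let $m:\mathbb R\times\mathbb R^n\to\mathbb R$ be bounded, uniformly Lipschitz in $x$, and $C^2$ in $p$, with $\nabla_pm$ continuous and $\|D_p^2m\|\le\frac12$. Suppose $m$ is $x$-convex off a compact set $Z$. Put*
$$f(x,y)=\max_p\big[m(x,p)+p\cdot y-\tfrac12|p|^2\big],\qquad\Phi(x,p)=(x,\,p-\nabla_pm(x,p)).$$
*Then $f$ is locally Lipschitz, and locally convex off $\Phi(Z)$. If $f$ is convex, then so is every $m(\cdot,p)$.*

*Proof.* The bracket is uniformly concave in $p$. It has a unique maximizer $p(x,y)$, which is continuous in $(x,y)$ and is characterized by $\Phi(x,p)=(x,y)$. Locally, the maximum can thus be restricted to a bounded set of $p$, so $f$ is locally Lipschitz.

If $(x,y)\notin\Phi(Z)$, then $(x,p(x,y))$ has a neighbourhood $I\times P$ as in the definition above. Near $(x,y)$ the maximum can be restricted to $p\in P$, so there $f$ is a supremum of convex functions.

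Finally,
$$m(x,p)-\tfrac12|p|^2=\min_y\,[f(x,y)-p\cdot y],$$
with the minimum attained at $y=p-\nabla_pm(x,p)$. Partial minimization preserves convexity. ∎

**Proof of Theorem C.** Let $\tau(x)=(1-|x|)_+$. This function is convex on every interval not containing $0$.

*Step 1: the function $(x,y)\mapsto\tau(x)$ lies in the closure of $\mathcal C$.*

Fix $a\in C_c^\infty(\mathbb R^n)$ with $0\le a\le1$, $a=1$ on the unit ball, and $\|D^2a\|\le\frac14$. Let its support lie in a cube of side $s$. Put $s_k=s2^{-k}(2-2^{-k})$, so that $2s_{k+1}>s_k$. Fix $0<\varepsilon\le\frac14$.

At stage $k$ we shall have:

- $2^{kn}$ smooth functions $a_j\ge0$ with sum $a$, each supported in a closed cube $Q_j$ of side $s_k$;
- pairwise disjoint nondegenerate closed intervals $I_j$ of length at most $2^{-k}$, with centres $x_j$;
- the function $m_k(x,p)=\sum_ja_j(p)\tau(x-x_j)$.

We also require that $|\nabla_pm_k(x,p)-\nabla_pm_k(x',p)|\le2^{-k}$ whenever $x,x'$ lie in the same $I_j$. This holds once the intervals are short enough. At stage $0$ use the function $a$ and the centre $0$.

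To pass to stage $k+1$, cover each $Q_j$ by the interiors of $2^n$ cubes of side $s_{k+1}$. Split $a_j$ into $2^n$ pieces by a subordinate smooth partition of unity. Assign to these pieces distinct centres in the interior of $I_j$, so close to $x_j$ that
$$\sup_x\|m_{k+1}(x,\cdot)-m_k(x,\cdot)\|_{C^2}\le\varepsilon2^{-k-1}.$$
Then choose short enough intervals about the new centres, inside $I_j$.

The limit $m=\lim m_k$ is $1$-Lipschitz in $x$, has continuous $\nabla_pm$, and satisfies $\|D_p^2m\|\le\frac12$ and $|m-m_0|\le\varepsilon$. The compact sets $Z_k=\bigcup_jI_j\times\operatorname{supp}a_j$ decrease. On a product neighbourhood that misses $Z_k$, every $m_l$ with $l\ge k$ is convex in $x$. So $m$ is $x$-convex off $Z=\bigcap Z_k$. Let $f$ and $\Phi$ be as in Lemma 6.

The $2^{kn}$ compact sets $\Phi(I_j\times\operatorname{supp}a_j)$ cover $\Phi(Z)$. They are disjoint because $\Phi$ preserves $x$. Their diameters are $O(2^{-k})$, by the choice of $I_j$ and the bounds $|\nabla_p(m-m_k)|\le2^{-k}$ and $\|D_p^2m\|\le\frac12$. Hence $\Phi(Z)$ is totally disconnected and $\mathcal H^n(\Phi(Z))<\infty$. Thus $f=f_\varepsilon$ belongs to $\mathcal C$.

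For $|y|\le1$ we have $m_0(x,p)\le\tau(x)=m_0(x,y)$. Therefore
$$f_\varepsilon(x,y)-\tfrac12|y|^2=\max_p\big[m(x,p)-\tfrac12|p-y|^2\big]$$
is within $\varepsilon$ of $\tau(x)$. The functions $f_\varepsilon(x,\varepsilon y)$ belong to $\mathcal C$ and converge locally uniformly to $\tau(x)$ as $\varepsilon\to0$.

*Step 2: density.*

A finite union of totally disconnected compact sets is totally disconnected, by the sum theorem for dimension zero. So $\overline{\mathcal C}$ is a closed convex cone. It contains the convex functions and is invariant under invertible affine changes of variables.

By Step 1 it contains $-|x|=\lim_{R\to\infty}(R\tau(x/R)-R)$. Hence it contains the linear span of all functions $\lambda$ and $|\lambda|$ with $\lambda$ affine. The closure of this span contains every exponential $e^{\xi\cdot z}$, by piecewise linear approximation in one variable. By Stone–Weierstrass, it is all of $C(\mathbb R^d)$.

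Finally, take $f\in\mathcal C$ within $\frac12$ of $1-|z|^2$ on $\{|z|\le2\}$. The function equal to $\max(f,0)$ on this ball and to $0$ outside is a nonzero compactly supported member of $\mathcal C$. ∎

## 7. A criterion for nonremovability

We now take $d=2$ and steer the construction onto a prescribed graph.

**Proposition 7.** *Let $h:\mathbb R\to\mathbb R$ be continuous. Let $\delta_k,\ell_k>0$ $(k\ge0)$ satisfy $\delta_{k+1}\le\delta_k/4$ and $\ell_{k+1}\le\ell_k/4$, with $\delta_k/\ell_{k+1}$ nonincreasing. Let $M_k\ge40$ be integers, and let $G_k\subset\mathbb R^2$. Assume:*

(G1) *$G_0\ne\emptyset$ and $\sup_{(x,y)\in G_k}|y-h(x)|\to0$.*

(G2) *If $(x,y)\in G_k$ and $|y'-y|\le4\ell_k$, then there are $2M_k$ points $x'\in[x-\delta_k,x+\delta_k]$, at mutual distances at least $\delta_{k+1}$, with $(x',y')\in G_{k+1}$.*

(G3) $\displaystyle\sum_k\frac{20^k\,\delta_k}{M_0\cdots M_{k-1}\,\ell_{k+1}^2}<\infty.$

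*Then the graph of $h$ contains a totally disconnected nonremovable compact set.*

*Proof.* Fix $\chi\in C_c^\infty((-1,1))$ with $\chi\ge0$ and $\sum_{i\in\mathbb Z}\chi(p-i)=1$. Enumerate the rationals as $q_0,q_1,\dots$. For a small $\mu_0>0$, chosen below, put
$$\mu_{k+1}=2\mu_k/M_k,\qquad e_k=10^k\mu_k\delta_k/\ell_{k+1}^2.$$
By (G3), $\sum e_k$ is a finite multiple of $\mu_0$.

*Step 1: the tree.*

We build a tree whose nodes $w$ carry numbers $x_w,y_w,p_w$ and a function $a_w(p)$. A node of generation $k$ satisfies $(x_w,y_w)\in G_k$. For the root $o$, take $(x_o,y_o)\in G_0$, $p_o=y_o$ and $a_o(p)=\chi((p-p_o)/\ell_0)$. Put
$$m_0(x,p)=\mu_0a_o(p)(\delta_0-|x-x_o|)_+.$$

Suppose that generation $k$ and the function $m_k$ have been defined, and that for all $w$ of generation $k$,
$$|\partial_p^2m_k|\le\tfrac12,\qquad|p_w-\partial_pm_k(x_w,p_w)-y_w|\le\ell_k.\tag{7}$$
For each such $w$ and each $p'\in\ell_{k+1}\mathbb Z$ with $|p'-p_w|\le2\ell_k$, set
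$$y'=p'-\partial_pm_k(x_w,p').$$
Then (7) gives $|y'-y_w|\le4\ell_k$. Among the points $x'$ supplied by (G2) for $(x_w,y_w)$ and $y'$, at most five satisfy $|x'-q_k|\le2\delta_{k+1}$. Choose $M_k$ of the others. Each chosen point gives a child $v$ of $w$, with
$$(x_v,y_v,p_v)=(x',y',p'),\qquad a_v(p)=a_w(p)\,\chi((p-p')/\ell_{k+1}).$$
The functions $a_v$ of the children of $w$ sum to $M_ka_w$. Writing $v^-$ for the parent of $v$, define $m_{k+1}=m_k+\Delta_k$, where
$$\Delta_k(x,p)=\mu_{k+1}\sum_{\operatorname{gen}v=k+1}a_v(p)\big(|x_v-x_{v^-}|-|x-x_v|\big)_+.$$

*Step 2: estimates, and verification of (7).*

Call a node $w$ of generation $k$ *active* at $(x,p)$ if $|x-x_w|\le2\delta_k$ and $p\in\operatorname{supp}a_w$. The parent of an active node is active. Each node has at most ten active children, since at most two values of $p'$ occur, each with at most five values of $x'$. So at most $10^k$ nodes of generation $k$ are active.

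A term of $\Delta_k$ vanishes near $(x,p)$ unless $v^-$ is active and $p\in\operatorname{supp}a_v$. This leaves at most $2M_k10^k$ terms. Each $a_v$ is a product of cutoffs at the geometrically decreasing scales $\ell_0,\dots,\ell_{k+1}$, so $|a_v^{(r)}|\le C\ell_{k+1}^{-r}$ for $r=0,1,2$. Therefore
$$|\partial_p^r\Delta_k|\le Ce_k\ell_{k+1}^{2-r},\qquad\operatorname{Lip}_x\partial_p^r\Delta_k\le Ce_k\ell_{k+1}^{2-r}/\delta_k,\tag{8}$$
where $C$ depends only on $\chi$. The function $m_0$ obeys the same bounds as $\Delta_0$.

Since $\ell_{k+1}/\delta_k$ is nondecreasing, we can fix $\mu_0$ in advance so small that (8) yields, at every stage,
$$|\partial_p^2m_k|\le\tfrac12,\qquad\operatorname{Lip}_x\partial_pm_k\le\frac{\ell_{k+1}}{2\delta_k},\qquad|\partial_p\Delta_k|\le\frac{\ell_{k+1}}2,\qquad|\partial_pm_0|\le\ell_0.$$
Thus (7) holds for the root. For a child $v$ of $w$,
$$|p_v-\partial_pm_{k+1}(x_v,p_v)-y_v|=|\partial_pm_{k+1}(x_v,p_v)-\partial_pm_k(x_w,p_v)|\le\ell_{k+1}.$$
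So (7) persists and the construction continues.

By (8) and $\sum10^k\mu_k<\infty$, the limit $m=\lim m_k$ has the regularity required in Lemma 6, and $\partial_pm_k\to\partial_pm$ uniformly.

*Step 3: convexity.*

We claim that
$$m_k(x,p)+\mu_k\sum_{\operatorname{gen}w=k}a_w(p)|x-x_w|\quad\text{is convex in }x.\tag{9}$$
For $k=0$ the expression is $\mu_0a_o(p)\max(\delta_0,|x-x_o|)$. For a child $v$ of $w$ we have the identity
$$\big(|x_v-x_w|-|x-x_v|\big)_++|x-x_v|=\tfrac12|x-x_w|+\tfrac12|x-2x_v+x_w|.$$
Since $\mu_{k+1}M_k/2=\mu_k$, the expression (9) for $k+1$ equals that for $k$ plus a convex function of $x$. This proves the claim.

Let $Z$ be the compact set of all limits of sequences $(x_w,p_w)$ whose generations tend to infinity. A point outside $Z$ has a product neighbourhood that misses $\{x_w\}\times\operatorname{supp}a_w$ for all $w$ of large generation. So (9) shows that $m$ is $x$-convex off $Z$.

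The function $m(\cdot,p_o)\ge m_0(\cdot,p_o)$ is nonzero and compactly supported, so it is not convex. By Lemma 6, $\Phi(Z)$ is not removable.

By (7) and (G1), $\Phi(Z)$ lies in the graph of $h$. All descendants of a node $v$ of generation $k+1$ have abscissae within $\frac43\delta_{k+1}$ of $x_v$, while $|x_v-q_k|>2\delta_{k+1}$. Hence no point of $\Phi(Z)$ has a rational abscissa, and $\Phi(Z)$ is totally disconnected. ∎

## 8. Proof of Theorem B

### Weierstrass functions

Let $h=W_{\alpha,b}$. If $\alpha>2$, then $h$ is $C^2$, hence DC on bounded intervals, and its graph is not removable.

If $2/3\le\alpha\le2$, then $h\in C^{2/3}$. Hardy [Ha] proved that $\sum a^j\cos(\pi b^jx)$ and $\sum a^j\sin(\pi b^jx)$ have no finite derivative at any point when $0<a<1$ and $ab\ge1$. So $h$ is nowhere differentiable for $\alpha\le1$, and $h'$ is continuous and nowhere differentiable for $1<\alpha\le2$. In both cases $h$ is DC on no interval, and Theorem A(ii) applies.

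Now let $\alpha<2/3$ and let $b$ be large. Put $a=b^{-\alpha}$ and $h_k(x)=\sum_{j<k}a^j\cos(2\pi b^jx)$. Then $\operatorname{Lip}h_k\le7(ab)^{k-1}$. Take
$$\delta_k=b^{-k},\quad\ell_k=a^k/16,\quad M_k=\lfloor ab/28\rfloor,\quad G_k=\{(x,y):|y-h_k(x)|\le a^k/4\}.$$
The conditions on the scales and (G1) hold. The series in (G3) is geometric with ratio $O(b^{3\alpha-2})$, so it converges for large $b$.

For (G2), let $(x,y)\in G_k$ and $|y'-y|\le4\ell_k$. On $[x-\delta_k/2,x+\delta_k/2]$ we have
$$|h_k-y'|\le\frac{a^k}2+\frac{7a^k}{2ab}<a^k,$$
while $h_{k+1}-h_k$ takes both values $\pm a^k$. So $h_{k+1}(x'')=y'$ at some point $x''$ of this interval. By the Lipschitz bound, $(x',y')\in G_{k+1}$ whenever $|x'-x''|\le a\delta_k/28$. These $x'$ fill an interval of length $(ab/14)\delta_{k+1}$, which gives (G2). Proposition 7 applies.

### Fractional Brownian motion with $H\ge2/3$

Let $h$ be a fractional Brownian path on $\mathbb R$. Almost surely it is nowhere differentiable, and locally $C^\alpha$ for all $\alpha<H$. Theorem A(ii) therefore settles the case $H>2/3$.

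Let $H=2/3$ and put $r_\delta(x)=\omega(x,\delta)^3/\delta^2$. The law of $r_\delta(x)$ does not depend on $x$ or $\delta$, and has finite moments. By Fatou's lemma, almost surely
$$\liminf_{j\to\infty}\int_Ir_{1/j}(x)^2\,dx<\infty\quad\text{for every bounded interval }I.\tag{10}$$

The scaling $h\mapsto2^Hh(\cdot/2)$ preserves the law of $h$. It is mixing, because $h$ is Gaussian and $\operatorname{Cov}(h(s),\lambda^{-H}h(\lambda t))\to0$ as $\lambda\to0$. Also $\mathbb P(r_1(0)<\varepsilon)>0$ for every $\varepsilon>0$, since a centred Gaussian measure on $C[-2,2]$ charges every ball about $0$. By the ergodic theorem, stationarity of increments and Fubini's theorem, almost surely
$$\liminf_{\delta\to0}r_\delta(x)=0\quad\text{for almost every }x.\tag{11}$$
Both (10) and (11) survive the addition of any affine function to $h$, since this changes $\omega$ by $O(\delta)$.

Fix such a path, and suppose that $f$ is continuous, nonconvex, and locally convex off its graph. By Proposition 2, every $f(x,\cdot)$ is convex. Apply Lemma 3, and let $\nu\ne0$ be the image under $X$ of Lebesgue measure on $D$. By (2),
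$$\nu([x-\delta,x+\delta])/(2\delta)\le Cr_\delta(x)\qquad(\delta\le\delta_0).$$
The left sides converge weakly to $\nu$. By (10) they are bounded in $L^2$ along a sequence $\delta\to0$, so $\nu$ is absolutely continuous. By (11) its density vanishes almost everywhere, which is a contradiction.

### Fractional Brownian motion with $H<2/3$

Let $L(I,\cdot)$ be the local time of $h$ on a closed interval $I$, that is, the density of the image under $h$ of Lebesgue measure on $I$. We use the following classical consequence of local nondeterminism [Be; GH; Xi]. The local time has a jointly continuous version, and there is $\gamma\in(0,\frac12)$ such that, for all even $N$ and all $y,y'$,
$$\mathbb E\,|L([0,1],y)-L([0,1],y')|^N\le C_N|y-y'|^{2N\gamma}.$$

The function $L(I,\cdot)$ vanishes outside $h(I)$, and $\sup_{[0,1]}|h|$ has Gaussian tails. Kolmogorov's criterion, applied on unit intervals, therefore shows that the supremum and the $\gamma$-Hölder seminorm of $L([0,1],\cdot)$ have finite moments of all orders.

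Scaling, stationarity of increments and the Borel–Cantelli lemma now give the following. Almost surely, for each $\varepsilon>0$ and all sufficiently short dyadic intervals $I\subset[0,1]$,
$$\begin{gathered}\operatorname{osc}_Ih\le|I|^{H-\varepsilon},\qquad L(I,y)\le|I|^{1-H-\varepsilon},\\|L(I,y)-L(I,y')|\le|I|^{1-H-\varepsilon}\big(|y-y'|/|I|^H\big)^\gamma\end{gathered}\tag{12}$$
for all $y,y'$. Fix such a path.

Since $2-3H>0$, we can choose $0<\sigma<\min(\gamma/2,1/6)$ with
$$\kappa:=2-H-2\sigma-2(1+\sigma)(H+\sigma)>0.$$
Put $\varepsilon=\sigma^3/4$. Take a large integer $n_0$, let $n_{k+1}=\lceil(1+\sigma)n_k\rceil$, and set
$$\delta_k=2^{-n_k},\qquad\ell_k=\delta_k^{H+\sigma},\qquad M_k=\big\lceil(\delta_k/\delta_{k+1})^{1-H-2\sigma}\big\rceil.$$
We have $\frac12\delta_k^{1+\sigma}\le\delta_{k+1}\le\delta_k^{1+\sigma}$ and $(1+\sigma)(H+\sigma)<1$. So the conditions on the scales in Proposition 7 hold for large $n_0$. The $k$-th term of (G3) is $O(20^k\delta_k^\kappa)$, which is summable.

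Let $G_k$ consist of the pairs $(x,y)$ such that $x$ is the midpoint of a dyadic interval $I\subset[0,1]$ of length $\delta_k$ with
$$L(I,y)\ge\delta_k^{1-H+\sigma^2}.$$
For such a pair $y\in h(I)$, so $|y-h(x)|\le\delta_k^{H-\varepsilon}$. Moreover $\int L(I,y)\,dy=|I|$, so (12) gives $\max_yL(I,y)\ge|I|^{1-H+\varepsilon}$. Hence $G_0\ne\emptyset$, and (G1) holds.

For (G2), write $\delta=\delta_k$ and $\delta'=\delta_{k+1}$. Let $(x,y)\in G_k$ correspond to $I$, and let $|y'-y|\le4\ell_k$. Since $\sigma\gamma-\varepsilon>\sigma^2$, (12) gives
$$L(I,y')\ge\tfrac12\delta^{1-H+\sigma^2}.$$

This local time is the sum of $L(I',y')$ over the dyadic subintervals $I'\subset I$ of length $\delta'$. Every $I'$ with a positive contribution lies in $I\cap\{|h-y'|\le\delta'^{\,H-\varepsilon}\}$. By (12), this set has measure at most $2\delta'^{\,H-\varepsilon}\delta^{1-H-\varepsilon}$. So there are at most $2\delta'^{\,H-\varepsilon-1}\delta^{1-H-\varepsilon}$ such intervals. Those with $L(I',y')<\delta'^{\,1-H+\sigma^2}$ contribute in total at most
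$$2\delta^{1-H-\varepsilon}\delta'^{\,\sigma^2-\varepsilon}\le2\delta^{1-H+\sigma^2+\varepsilon}\le\tfrac14\delta^{1-H+\sigma^2}.$$

Each remaining interval contributes at most $\delta'^{\,1-H-\varepsilon}$. Put $\rho=\delta/\delta'$, so that $\delta\ge\rho^{-1/\sigma}$. The number of remaining intervals is at least
$$\tfrac14\rho^{1-H-\varepsilon}\delta^{\sigma^2+\varepsilon}\ge\tfrac14\rho^{1-H-\sigma-\varepsilon-\varepsilon/\sigma}\ge2M_k,$$
because $\varepsilon+\varepsilon/\sigma<\sigma$ and $n_0$ is large. Their midpoints verify (G2), and Proposition 7 completes the proof. ∎

## References

[Be] S. M. Berman, Local nondeterminism and local times of Gaussian processes, *Indiana Univ. Math. J.* 23 (1973), 69–94.

[Bi] C. J. Bishop, Conformal removability is hard, preprint.

[BZ] Yu. D. Burago, V. A. Zalgaller, Sufficient tests for convexity, *Zap. Nauchn. Sem. LOMI* 45 (1974), 3–52.

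[CLN] L. Caffarelli, Y. Y. Li, L. Nirenberg, Some remarks on singular solutions of nonlinear elliptic equations III, *Comm. Pure Appl. Math.* 66 (2013), 109–143.

[DD] S. Dinew, Ż. Dinew, On a problem of Chirka, arXiv:2102.01591.

[GH] D. Geman, J. Horowitz, Occupation densities, *Ann. Probab.* 8 (1980), 1–67.

[Ha] G. H. Hardy, Weierstrass's non-differentiable function, *Trans. Amer. Math. Soc.* 17 (1916), 301–325.

[JS] P. W. Jones, S. K. Smirnov, Removability theorems for Sobolev functions and quasiconformal maps, *Ark. Mat.* 38 (2000), 263–279.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[Li] H. Liu, Conformal non-removability of the Brownian graph, arXiv:2610.00798.

[Pa] L. Pasqualini, Sur les conditions de convexité d'une variété, *Ann. Fac. Sci. Toulouse* (4) 2 (1938), 1–45.

[Po] D. Pokorný, Nonconvex Lipschitz function in plane which is locally convex outside a discontinuum, *Comment. Math. Univ. Carolin.* 55 (2014), 509–521.

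[PR] D. Pokorný, M. Rmoutil, On removable sets for convex functions, *J. Math. Anal. Appl.* 415 (2014), 803–815; arXiv:1309.1304.

[TT] J. Tabor, J. Tabor, Extensions of convex and semiconvex functions and intervally thin sets, *J. Math. Anal. Appl.* 365 (2010), 43–49.

[Te] N. Tecu, Removability of Hölder graphs for continuous Sobolev functions, arXiv:1006.2152.

[Xi] Y. Xiao, Hölder conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields, *Probab. Theory Related Fields* 109 (1997), 129–157.
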